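\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\ZZ{\mathbb{Z}}
\def\u{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\x{\mathbf{x}}
\def\rr{\mathbf{r}}
\def\h{\mathbf{h}}
\def\X{\mathbf{X}}
\def\U{\mathbf{U}}
\def\R{\mathbf{R}}
\def\d{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Necessary and sufficient conditions for weak convergence of empirical copula processes indexed by H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

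\begin{document}
\maketitle

\begin{abstract}
Let a class of functions be uniformly H\"older of order $s\in(1/2,1)$, and let the copula have a density with $1-s$ derivatives in $L_1$. We prove that the empirical copula process indexed by this class converges weakly if and only if the class is Donsker. Locally, away from points of perfect dependence, the condition on the copula is both necessary and sufficient. The bound $s>1/2$ is sharp, but for the checkerboard version of the process the Donsker property suffices for all $s\in(0,1)$. When the two orders of smoothness add up to less than one, no estimator attains the parametric rate, and we find the minimax rate.\\
The proofs rest on two finite-sample results that hold for every copula: a comparison inequality between sums over ranks and sums of independent terms in any normed space, and a coupling of the ranks with an independent sample.\\

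\noindent Running title: Empirical copula processes indexed by H\"older functions\\

\noindent MSC2020 Subject classification: Primary 60F17; secondary 60E15, 62G20, 62H05.
\end{abstract}

\section{Introduction}

Consider independent observations $\X_1,\ldots,\X_n$ in $\RR^d$, $d\ge2$, with common continuous marginals $F_1,\ldots,F_d$ and copula $C$. The vectors $\U_i=(F_1(X_{i1}),\ldots,F_d(X_{id}))$ form a sample from $C$, of which only the coordinatewise ranks $\R_i=(R_{i1},\ldots,R_{id})$ are observed. With $Cg=\int g\,\d C$, the empirical copula process and the ordinary empirical process are
\begin{equation}\label{Z}
\bar\ZZ_n(g)=\frac1{\sqrt n}\sum_{i=1}^n\{g(\R_i/n)-Cg\},\qquad
\GG_n(g)=\frac1{\sqrt n}\sum_{i=1}^n\{g(\U_i)-Cg\}.
\end{equation}
We also use the process of the empirical checkerboard copula (see Genest et al., 2017),
\begin{equation}\label{checkZ}
\check\ZZ_n(g)=\frac1{\sqrt n}\sum_{i=1}^n\{g_n(\R_i)-Cg\},
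\end{equation}
where $g_n(\rr)$ is the average of $g$ over the cell $\prod_k((r_k-1)/n,r_k/n]$.

For a single function $g$, the asymptotic normality of $\bar\ZZ_n(g)$ goes back to Ruymgaart et al.\ (1972), Ruymgaart (1974) and R\"uschendorf (1976). For indicators of lower orthants, see Fermanian et al.\ (2004), Segers (2012), B\"ucher et al.\ (2014) and, in growing dimension, B\"ucher \& Pakzad (2024).

Radulovi\'c, Wegkamp \& Zhao (2017) asked for a characterization of the classes $\G$ on which $\bar\ZZ_n$ converges weakly, and gave two sufficient conditions. In the first, $\G$ has uniformly bounded Hardy--Krause variation and $C$ has continuous partial derivatives. In the second, which sharpens a result of van der Vaart \& Wellner (2007), $C$ is arbitrary and $\G$ is a bounded Donsker class with bounded, equicontinuous gradients. Berghaus et al.\ (2017) treat unbounded bivariate functions of locally bounded variation, under second-order conditions on $C$. That rougher scores call for smoother distributions is already visible in H\'ajek (1968) and Dupa\v{c} \& H\'ajek (1969). These results assume that $g$ is differentiable or locally of bounded variation, whereas the theory of $\GG_n$ needs neither.

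We study the following question: {\em How much smoothness do the functions and the copula need, together, for $\bar\ZZ_n$ to converge on the same classes as $\GG_n$?} On the H\"older scale, the answer is that the two orders of smoothness must add up to one.
\begin{itemize}
\item[-] If $1/2<s<1$ and $C$ has a density in the Sobolev space $W^{1-s,1}$, then $\bar\ZZ_n$ converges on a bounded class of $s$-H\"older functions if and only if the class is $C$-Donsker (Theorem~\ref{clt}). The density may be unbounded and discontinuous, and it may vanish on a large set.
\item[-] For $0<s\le1/2$, the same condition on $C$ gives convergence of $\check\ZZ_n$ on all such Donsker classes. For $\bar\ZZ_n$ this fails, whatever the copula.
\item[-] The Sobolev condition is locally necessary, even for the tightness of single rank statistics (Theorem~\ref{iff}).
\item[-] Below the threshold, the rate $n^{-1/2}$ is out of reach for every estimator of $Cg$, and the checkerboard copula attains the minimax rate (Theorem~\ref{minimax}).
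\end{itemize}

The usual proofs compare $g(\R_i/n)$ with $g(\U_i)$. The two arguments are about $n^{-1/2}$ apart, so for an $s$-H\"older function a termwise comparison only gives $\bar\ZZ_n(g)=O_p(n^{(1-s)/2})$. We compare the ranks with a different sample from $C$, built by releasing the rank constraints one dyadic scale at a time. Dyadic constructions are familiar from Koml\'os et al.\ (1975) and Ajtai et al.\ (1984). At each scale we write a constrained sum as a conditional expectation of a less constrained one, an idea that Hoeffding (1963, Theorem~4) used for sampling without replacement.

Section 2 contains the comparison inequality and the coupling. Section 3 states the limit theorems and the minimax theorem, and Section 4 proves them. The construction at a single scale is carried out in the appendix.

\subsection{Notations}

We take $n\ge2$ and write $[n]=\{1,\ldots,n\}$ and $t=n^{-1/2}$. On $\RR^d$, $|\cdot|$ is the maximum norm, and $\|z\|_\G=\sup_{g\in\G}|z(g)|$. Weak convergence in $\ell^\infty(\G)$ always means convergence to a tight limit. Constants $K$ may change from line to line and depend only on $d$, unless stated otherwise.

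For a finite signed measure $\mu$, let $\|\mu\|$ be the total mass of $|\mu|$. For $\mu$ on $\RR^d$, put
\[
\tau_\mu(\delta)=\sup_{|\h|\le\delta}\|\mu(\cdot+\h)-\mu\|,\qquad \tau=\tau_C .
\]
Since $C$ has uniform marginals, $2(\delta\wedge1)\le\tau(\delta)\le2$. For $0<r<1$, the measure $\mu$ has a density in $W^{r,1}=B^r_{1,1}(\RR^d)$ if and only if $\int_0^1\tau_\mu(\delta)\delta^{-r-1}\,\d\delta<\infty$ (Triebel, 1983, Theorem~2.5.12). We then write $\mu\in W^{r,1}$.

A {\em modulus} is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A function $g$ on $[0,1]^d$ has modulus $\omega$ if $|g(\u)-g(\vv)|\le\omega(|\u-\vv|)$. The $s$-H\"older norm is $\|g\|_{(s)}=\|g\|_\infty+\sup_{\u\ne\vv}|g(\u)-g(\vv)|/|\u-\vv|^s$. Every modulus satisfies
\begin{equation}\label{sub}
\omega(x)\le(1+x/y)\,\omega(y),\qquad x,y>0,
\end{equation}
and so does $\tau_\mu$. Finally, we set
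\[
D(\omega)=\int_0^1\frac{\omega(\delta)\tau(\delta)}{\delta^2}\,\d\delta,\qquad
D_n(\omega)=\int_{1/n}^1\frac{\omega(\delta)\tau(\delta+t)}{\delta(\delta+t)}\,\d\delta,\qquad
L(\omega)=\int_0^1\frac{\omega(\delta)}{\delta^{3/2}}\,\d\delta .
\]
By (\ref{sub}), $D_n\le2D$. For $\omega(\delta)=\delta^s$ with $0<s<1$, the integral $D(\omega)$ is finite exactly when $C\in W^{1-s,1}$, and $L(\omega)$ is finite exactly when $s>1/2$.

\section{Two general results}

The results of this section hold for every copula and every $n$. The first transfers any moment bound of order one from sums of independent terms to sums over ranks.

\begin{theorem}\label{comparison}
Let $\omega$ be a modulus, and let $a$ map $[n]^d$ into a normed space, with $\|a(\rr)-a(\rr')\|\le\omega(|\rr-\rr'|/n)$. Then
\begin{equation}\label{array}
\EE\Big\|\sum_{i=1}^na(\R_i)\Big\|\le K\,\EE\Big\|\sum_{i=1}^na(\lceil n\U_i\rceil)\Big\|+K\sqrt n\,D_n(\omega).
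\end{equation}
Moreover, for every class $\G$ of functions with modulus $\omega$,
\begin{equation}\label{maximal}
\EE\|\check\ZZ_n\|_\G\le K\,\EE\|\GG_n\|_\G+KD_n(\omega).
\end{equation}
\end{theorem}

The second replaces the ranks by an independent sample, at the price of the additional term $L(\omega)$.

\begin{theorem}\label{coupling}
On an extension of the probability space there is an i.i.d.\ sample $\U_1',\ldots,\U_n'$ from $C$, with empirical process $\GG_n'$, such that the following holds for every modulus $\omega$.
\begin{itemize}
\item[(i)] $\EE\sum_{i=1}^n\omega(|\R_i/n-\U_i'|)\le K\sqrt n\,\{D_n(\omega)+L(\omega)\}$.
\item[(ii)] Let $Q\subset[0,1]^d$ be compact, and let the Borel function $\chi:\RR^d\to[0,1]$ equal one on a neighborhood of $Q$. If $\F$ is the class of all functions with modulus $\omega$ that vanish off $Q$, then
\[
\EE\|\bar\ZZ_n-\GG_n'\|_\F\le K_{Q,\chi}\Big\{\int_0^1\frac{\omega(\delta)\tau_{\chi C}(\delta)}{\delta^2}\,\d\delta+L(\omega)\Big\}.
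\]
\end{itemize}
\end{theorem}

For $C\in W^{1-s,1}$ and $s>1/2$, the total displacement $\sum_i|\R_i/n-\U_i'|^s$ is thus $O_p(\sqrt n)$. With $\U_i$ in place of $\U_i'$, it has the larger order $n^{1-s/2}$.

\subsection{Proof of Theorems \ref{comparison} \& \ref{coupling}}

We remove the ranks one coordinate at a time. Fix $k$, write $X_i=U_{ik}$ and $R_i=R_{ik}$, and let $Y_i$ consist of the other coordinates of $\U_i$. Let $(X,Y)$ be a generic copy of $(X_i,Y_i)$.

Let $m$ be the least integer with $2^{m-1}\ge n$, and let $\xi$ be uniform on $[2^m]$, independent of the data. For $0\le l<m$, cut $[n]$ after every integer congruent to $\xi$ modulo $2^l$, and call the pieces the {\em blocks} of level $l$. The only block of level $m$ is $[n]$. A block of level $l\ge1$ is the union of one or two blocks of level $l-1$. We identify a block $\{a+1,\ldots,b\}$ with the interval $(a/n,b/n]$. At level $l$ its length is at most $\delta_l=2^l/n<4$. We write $I_l(r)$ for the block of level $l$ that contains $r\in[n]$.

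For an interval $I$, let $p_y(\cdot|I)$ be the law of $X$ given $Y=y$ and $X\in I$. If $\PP(X\in I\,|\,Y=y)=0$, we take the uniform law on $I$. For a block $I$, let $\pi_i(\cdot|I)$ be the law of $\lceil nX\rceil$ under $p_{Y_i}(\cdot|I)$. Given the data and $\xi$, let $H^l=(H^l_1,\ldots,H^l_n)$ have independent coordinates
\[
H^l_i\sim\pi_i(\cdot\,|\,I_l(R_i)).
\]
Put $\A=\sigma(\xi,Y_1,\ldots,Y_n)$, and let $\A_l$ be generated by $\A$ and $I_l(R_1),\ldots,I_l(R_n)$. Then $H^0=(R_i)_i$, while $H^m$ has the same conditional law as $(\lceil nX_i\rceil)_i$ given $\A$. The following proposition links consecutive levels.

\begin{proposition}\label{step}
Let $1\le l\le m$. There is a number $\theta_l\in[1-2^{-l/2},1]$ and, conditionally on $\A_l$, a coupling of $H^{l-1}$, $H^l$ and a third vector $\wt H$ with $\wt H_i\in I_l(R_i)$, with the following properties.
\begin{itemize}
\item[(a)] $\EE\,\#\{i:H_i^{l-1}\ne\wt H_i\}\le K\sqrt n\,\tau(\delta_l+t)/(\delta_l+t)$.
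\item[(b)] Given $\A_l$ and $\wt H$, the law of $H^l_i$ is the mixture of the point mass at $\wt H_i$ and of $\pi_i(\cdot|I_l(R_i))$, with weights $\theta_l$ and $1-\theta_l$.
\item[(c)] Let $Q,\chi$ be as in Theorem~\ref{coupling}, with $\chi=1$ within distance $3\eps$ of $Q$, where $0<\eps\le1$. Call $i$ active if $I_l(R_i)\times\{Y_i\}$ has distance at most $\eps$ from $Q$. Then
\[
\EE\,\#\{i\text{ active}:H_i^{l-1}\ne\wt H_i\}\le K\eps^{-1}\sqrt n\,\{\tau_{\chi C}(\delta_l)/\delta_l+\delta_l^{-1/2}\}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
See the appendix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
We may take the normed space to be finite-dimensional. For bounded $\A$-measurable maps $f=(f_1,\ldots,f_n)$ from $[n]$ into this space, put
\[
\N_l(f)=\EE\Big\|\sum_if_i(H_i^l)\Big\|,\qquad (E_lf)_i(r)=\int f_i\,\d\pi_i(\cdot|I_l(r)),\qquad T_lf=\theta_l^{-1}f-(\theta_l^{-1}-1)E_lf .
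\]
Let $\osc_l(f)$ be the least constant that almost surely bounds the oscillation of every $f_i$ on every block of level $l$. Since $E_lT_l=E_l$, Proposition~\ref{step}(b) gives
\[
\EE[(T_lf)_i(H_i^l)\,|\,\A_l,\wt H]=\theta_l(T_lf)_i(\wt H_i)+(1-\theta_l)(E_lf)_i(\wt H_i)=f_i(\wt H_i).
\]
Jensen's inequality and Proposition~\ref{step}(a) now yield
\begin{equation}\label{recursion}
\N_{l-1}(f)\le\N_l(T_lf)+K\sqrt n\,\osc_l(f)\,\frac{\tau(\delta_l+t)}{\delta_l+t}.
\end{equation}
For $j\le l$ we have $\osc_l(E_jf)\le\osc_l(f)$. We also have $\N_m(E_jf)\le\N_m(f)$, by Jensen's inequality given $\A$ and the blocks $I_j(H^m_i)$, $i\in[n]$. Hence $T_j$ increases these seminorms at most by the factor $2\theta_j^{-1}-1$. The product of these factors over $j\ge1$ is bounded by an absolute constant. Iterating (\ref{recursion}) and comparing the sum with an integral by means of (\ref{sub}), we find that
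\begin{equation}\label{one}
\EE\Big\|\sum_if_i(R_i)\Big\|\le K\,\EE\Big\|\sum_if_i(\lceil nX_i\rceil)\Big\|+K\sqrt n\,D_n(\omega)
\end{equation}
whenever $\osc_l(f)\le\omega(\delta_l)$ for all $l$. For $k=1,\ldots,d$ in turn, apply (\ref{one}) to
\[
f_i(r)=a(\lceil nU_{i1}\rceil,\ldots,\lceil nU_{i,k-1}\rceil,r,R_{i,k+1},\ldots,R_{id}),
\]
which depends on the data only through $Y_1,\ldots,Y_n$. This proves (\ref{array}).

For (\ref{maximal}), take $a(\rr)=(g_n(\rr)-Cg)_{g\in\G}\in\ell^\infty(\G)$. Let $C^*$ be obtained by spreading the $C$-mass of each cell uniformly over that cell. By Jensen's inequality, the expectation on the right of (\ref{array}) is at most $\EE\sup_g|\sum_i\{g(\U_i^*)-Cg\}|$, where the $\U_i^*$ are i.i.d.\ from $C^*$. The measures $C$ and $C^*$ give the same mass to each cell, and
\[
\|C^*-C\|\le n^d\int_{|\h|\le1/n}\|C(\cdot+\h)-C\|\,\d\h\le2^d\tau(1/n).
\]
So $\U_i^*$ and $\U_i$ can be coupled to lie in the same cell and to differ with probability at most $2^d\tau(1/n)$. Replacing $\U_i^*$ by $\U_i$ then costs at most $2^dn\tau(1/n)\omega(1/n)\le K\sqrt nD_n(\omega)$.
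\end{proof}

\begin{proof}[Proof of Theorem~\ref{coupling}]
Given $\A$, join the couplings of Proposition~\ref{step} into a Markov chain $H^0,\ldots,H^m$. Then draw the $X_i'$ independently from $p_{Y_i}(\cdot|I_0(H_i^m))$. The pairs $(X_i',Y_i)$ are again an i.i.d.\ sample from $C$, and the ranks in the other coordinates are unchanged. Carrying this out for $k=1,\ldots,d$, each time on the sample produced by the previous step, we obtain $\U_1',\ldots,\U_n'$.

At level $l$ a point moves by at most $\delta_l$, and the final move from $H_i^m/n$ to $X_i'$ is at most $1/n$. The expected number of $i$ with $\wt H_i\ne H_i^l$ is at most $n(1-\theta_l)\le\sqrt n\,\delta_l^{-1/2}$. By subadditivity and Proposition~\ref{step}(a), the left side of (i) is therefore at most
\[
dn\,\omega(1/n)+K\sqrt n\sum_{l=1}^m\omega(\delta_l)\Big\{\frac{\tau(\delta_l+t)}{\delta_l+t}+\delta_l^{-1/2}\Big\}\le K\sqrt n\,\{D_n(\omega)+L(\omega)\}.
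\]

For (ii), choose $\eps$ as in Proposition~\ref{step}(c). The event $\max_i|\R_i/n-\U_i|>\eps$ has probability at most $Kt/\eps$, so it contributes at most $K\omega(1)/\eps\le KL(\omega)/\eps$. Suppose that it does not occur. While coordinate $k$ is being moved, the other coordinates of the $i$th point are $U'_{ij}$, $j<k$, and $R_{ij}/n$, $j>k$. They are within $\eps$ of the current $Y_i$. Hence a point that is inactive at level $l$ lies outside $Q$ both before and after its move at that level. We repeat the computation for (i), counting only active points and using part (c) in place of part (a).
\end{proof}

\section{Empirical copula processes indexed by H\"older functions}

\subsection{The condition on the class}

\begin{theorem}\label{clt}
Let $\G$ be a uniformly bounded class of functions with a common modulus $\omega$, and assume that $D(\omega)<\infty$.
\begin{itemize}
\item[(i)] If $\G$ is $C$-Donsker, then $\check\ZZ_n$ converges weakly in $\ell^\infty(\G)$ to a centered Gaussian process.
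\item[(ii)] If also $L(\omega)<\infty$, then $\bar\ZZ_n$ converges weakly in $\ell^\infty(\G)$ if and only if $\G$ is $C$-Donsker. The limit is the same as in (i).
\end{itemize}
In particular, if $\sup_{g\in\G}\|g\|_{(s)}<\infty$ and $C\in W^{1-s,1}$, then (i) applies for $0<s<1$ and (ii) applies for $1/2<s<1$.
\end{theorem}
\begin{proof}
See Section 4.1.
\end{proof}

The limit has covariance $\Cov_C(\Psi g,\Psi g')$. For smooth $g$, the influence function is the familiar
\begin{equation}\label{Psi}
\Psi g(\x)=g(\x)+\sum_{k=1}^d\int\partial_kg(\u)\,1\{x_k\le u_k\}\,\d C(\u).
\end{equation}
In general, $\Psi g$ is the $L_2(C)$-limit of the centered functions (\ref{Psi}) along mollifications of $g$.

\subsection{The condition on the copula}

Let $O_C$ be the open set of those $\u\in(0,1)^d$ at which the indicators $1\{U_{1k}\le u_k\}$, $k=1,\ldots,d$, have a nonsingular covariance matrix. If $C$ has full support, then $O_C=(0,1)^d$. For $d=2$, the only excluded points are $(u,u)$ with $C(u,u)=u$ and $(u,1-u)$ with $C(u,1-u)=0$.

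\begin{theorem}\label{iff}
Let $C$ be any copula, let $O\subset O_C$ be open, and let $1/2<s<1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\bar\ZZ_n(g)=O_p(1)$ for every $s$-H\"older function $g$ with compact support in $O$.
\item[(b)] $\chi C\in W^{1-s,1}$ for every smooth function $\chi$ with compact support in $O$.
\item[(c)] For every class $\G$ that is bounded in $\|\cdot\|_{(s)}$ and vanishes off a compact subset of $O$, the process $\bar\ZZ_n$ converges weakly in $\ell^\infty(\G)$ if and only if $\G$ is $C$-Donsker, and the limit is then centered Gaussian.
\end{itemize}
The implication from (a) to (b) holds for all $0<s<1$, and also with $\check\ZZ_n$ in place of $\bar\ZZ_n$.
\end{theorem}
\begin{proof}
See Sections 4.1 and 4.2.
\end{proof}

\subsection*{Discussion of the conditions of Theorems \ref{clt} \& \ref{iff}}
\begin{itemize}
\item Suppose that $C$ has a continuously differentiable density $c$ on $(0,1)^d$, and that the integral of $|\partial_kc|$ over the other coordinates is $O(1/\{u_k(1-u_k)\})$ for each $k$. Nondegenerate Gaussian copulas are an example. Then $\tau(\delta)=O(\delta\log(1/\delta))$, and $C\in W^{1-s,1}$ for every $s\in(0,1)$. The same conclusion holds for densities of bounded variation, such as those of checkerboard copulas. For Lipschitz classes, Theorem~\ref{clt} only asks that $\int_0^1\tau(\delta)\,\d\delta/\delta<\infty$.

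\item The bound $s>1/2$ for $\bar\ZZ_n$ in Theorem~\ref{clt} cannot be lowered for any copula. The function $g(\u)=\sum_{j\ge0}2^{-j/2}\cos(2\pi2^ju_1)$ is H\"older of order $1/2$. The statistic $\bar\ZZ_n(g)$ equals $0$ for odd $n\ge3$ and $\sum_{j\ge0}2^{-j/2}$ when $n$ is a power of two. The averaging in (\ref{checkZ}) removes this discretization error. Since $\check\ZZ_n$ vanishes on functions of one coordinate, the Donsker property is no longer necessary for its convergence when $s\le1/2$.

\item Marshall--Olkin copulas with parameters in $(0,1)$ have full support and a singular component. By Theorem~\ref{iff}, for each $s<1$ some $s$-H\"older rank statistic is not tight under such a copula. So in the theorem of Radulovi\'c et al.\ (2017) for arbitrary copulas, differentiability cannot be relaxed to any H\"older order below one.

\item The restriction to $O_C$ is needed. For $C(u,v)=u\wedge v$, which has no density, $\bar\ZZ_n(g)$ is a rescaled Riemann sum error of order $n^{1/2-s}$.

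\item Three matters are not settled here: discontinuous index functions, the necessary condition on $C$ for $s=1$, and the exact behavior of $C$ that is allowed at the boundary of the cube.
\end{itemize}

\subsection{Estimation below the threshold}

The threshold belongs to the estimation problem and not only to the empirical copula. For $0<r<1$ and $M\ge4d+9$, let $\mathcal P_r$ be the set of distributions $P$ on $\RR^d$ with continuous marginals whose copula $C_P$ satisfies $\tau_{C_P}(\delta)\le M\delta^r$ for all $\delta>0$.

\begin{theorem}\label{minimax}
Let $0<r,s<1$ and
\[
\varrho_n=\begin{cases}n^{-1/2}&\text{if }r+s>1,\\ n^{-1/2}\log n&\text{if }r+s=1,\\ n^{-(r+s)/2}&\text{if }r+s<1.\end{cases}
\]
For every $s$-H\"older function $g$,
\[
\sup_{P\in\mathcal P_r}\EE_P\Big|\frac1n\sum_{i=1}^ng_n(\R_i)-C_Pg\Big|=O(\varrho_n).
\]
Conversely, there is an $s$-H\"older function $g$, not depending on $n$ or $r$, such that
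\[
\liminf_{n\to\infty}\ \varrho_n^{-1}\inf_{T}\sup_{P\in\mathcal P_r}\EE_P|T(\X_1,\ldots,\X_n)-C_Pg|>0,
\]
where the infimum is over all estimators.
\end{theorem}
\begin{proof}
See Section 4.3.
\end{proof}

With known marginals, the sample mean of the $g(\U_i)$ has risk $O(n^{-1/2})$ in all three cases. When $r+s<1$, not knowing the marginals therefore costs a power of $n$.

\subsection{Some applications}
\begin{itemize}
\item[]{\bf Rank-based estimating equations.} Let $\phi_\theta(\u)$ be jointly $s$-H\"older in $(\theta,\u)$, with $\theta$ in a bounded subset of $\RR^p$. This class has polynomial bracketing numbers and is Donsker. If $C\in W^{1-s,1}$, then the process $\theta\mapsto\check\ZZ_n(\phi_\theta)$ converges to a continuous Gaussian process, and so does $\theta\mapsto\bar\ZZ_n(\phi_\theta)$ for $s>1/2$. This supplies the stochastic hypothesis of the $Z$-estimator theorem in van der Vaart \& Wellner (1996, Theorem~3.3.1) without any derivative of $\phi_\theta$ in $\u$.

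\item[]{\bf Transport distances.} Theorem~\ref{coupling} is not confined to Donsker classes. Let $1/2<s<1$ and $C\in W^{1-s,1}$, and consider the optimal transport distance with cost $|\u-\vv|^s$. By part (i), the distance from the empirical copula to any given distribution agrees, up to $O_p(n^{-1/2})$, with the corresponding distance for an i.i.d.\ sample from $C$.
\end{itemize}

\section{Proofs of Theorems \ref{clt}, \ref{iff} \& \ref{minimax}}

In this section $\ZZ_n$ stands for either $\bar\ZZ_n$ or $\check\ZZ_n$. For every copula and every smooth function $g$ on $[0,1]^d$,
\begin{equation}\label{linear}
\ZZ_n(g)=\GG_n(\Psi g)+o_p(1).
\end{equation}
For $\bar\ZZ_n$ this is contained in Radulovi\'c et al.\ (2017), in the proof of their theorem on smooth index functions. It extends to $\check\ZZ_n$ because $\bar\ZZ_n(g)-\check\ZZ_n(g)=O(t)$.

\subsection{Proof of Theorem \ref{clt}, and sufficiency in Theorem \ref{iff}}

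\begin{lemma}\label{fidi}
Suppose that there are smooth functions $g^\eta$ with $\lim_{\eta\downarrow0}\limsup_n\EE|\ZZ_n(g-g^\eta)|=0$. Then the centered functions $\Psi g^\eta$ converge in $L_2(C)$, and (\ref{linear}) holds with their limit as $\Psi g$.
\end{lemma}
\begin{proof}
Write $\sd$ for the standard deviation under $C$. By (\ref{linear}) and the portmanteau theorem,
\[
\sqrt{2/\pi}\,\sd(\Psi g^\eta-\Psi g^{\eta'})\le\liminf_n\EE|\ZZ_n(g^\eta-g^{\eta'})|,
\]
so the family is Cauchy. Apply (\ref{linear}) to $g^\eta$, and let first $n\to\infty$ and then $\eta\downarrow0$.
\end{proof}

If $g$ has modulus $\omega$, extend it to $\RR^d$ through the coordinatewise projection onto the cube, and mollify. This gives a smooth $g^\eta$ with modulus $\omega$ and $\|g-g^\eta\|_\infty\le\eta$. The function $g-g^\eta$ and all members of
\[
\G_\eta=\{g-g':g,g'\in\G,\ \|g-g'\|_\infty\le\eta\}
\]
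have modulus $\omega_\eta=2(\omega\wedge\eta)$. By the Arzel\`a--Ascoli theorem, $\G$ is totally bounded in $\|\cdot\|_\infty$. Our processes take values in the separable space of uniformly continuous functions on $\G$, so they are Borel measurable.

\medskip\noindent{\em Theorem \ref{clt}(i).} By dominated convergence, $D(\omega_\eta)\to0$ as $\eta\downarrow0$. Inequality (\ref{maximal}) gives $\EE|\check\ZZ_n(g-g^\eta)|\le K\{\eta+D(\omega_\eta)\}$. By Lemma~\ref{fidi}, the finite-dimensional distributions converge. Inequality (\ref{maximal}) also gives
\[
\EE\|\check\ZZ_n\|_{\G_\eta}\le K\,\EE\|\GG_n\|_{\G_\eta}+KD(\omega_\eta).
\]
For a Donsker class, $\lim_{\eta\downarrow0}\limsup_n\EE\|\GG_n\|_{\G_\eta}=0$ (van der Vaart \& Wellner, 1996, Corollary~2.3.12). Hence $\check\ZZ_n$ is asymptotically equicontinuous with respect to $\|\cdot\|_\infty$, and it converges weakly.

\medskip\noindent{\em Theorem \ref{clt}(ii), and (b) implies (c) in Theorem \ref{iff}.} In the first case, take $Q=[0,1]^d$ and $\chi\equiv1$. In the second, let $\omega$ be a multiple of $\delta^s$, let $Q\subset O$ be a compact neighborhood of the common support, and let $\chi$ be a smooth cutoff, compactly supported in $O$ and equal to one near $Q$. Let $\F_\eta$ consist of all functions with modulus $\omega_\eta$ that vanish off $Q$. By Theorem~\ref{coupling}(ii) and dominated convergence,
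\begin{equation}\label{diff}
\lim_{\eta\downarrow0}\ \sup_n\EE\|\bar\ZZ_n-\GG_n'\|_{\F_\eta}=0.
\end{equation}
With a small enough mollifier, $g-g^\eta\in\F_\eta$. So Lemma~\ref{fidi} applies, and the finite-dimensional distributions of $\bar\ZZ_n$ converge to the stated limit. Since $\G_\eta\subset\F_\eta$, it also follows from (\ref{diff}) that $\bar\ZZ_n-\GG_n'$ is asymptotically tight in $\ell^\infty(\G)$ (van der Vaart \& Wellner, 1996, Theorem~1.5.7). Neither conclusion uses the Donsker property. Therefore $\bar\ZZ_n$ converges weakly if and only if $\GG_n'$ is asymptotically tight. As $\GG_n'$ has the law of $\GG_n$, this holds if and only if $\G$ is $C$-Donsker.\qed

\subsection{Necessity in Theorem \ref{iff}}

A class with one element is Donsker, so (c) implies (a). We now assume (a) for $\ZZ_n$, with $0<s<1$, and prove (b). Here the constants $K$ may depend on everything except the test functions.

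Fix $\vv\in O$, and let $\Sigma(\u)$ be the matrix with entries
\[
\Sigma_{jk}(\u)=\Cov(1\{U_{1j}\le v_j\},1\{U_{1k}\le u_k\}).
\]
It is Lipschitz in $\u$ and invertible at $\vv$. Choose a closed cube $Q\subset O$, centered at $\vv$, on which it is invertible. By a partition of unity, it suffices to prove (b) for $\chi$ supported in the interior of $Q$.

The $s$-H\"older functions that vanish off $Q$ form a Banach space. By (a), it is the union of the closed sets $\{g:\sup_n\PP(|\ZZ_n(g)|>j)\le1/4\}$, $j\ge1$. By Baire's theorem one of them contains a ball, and by linearity
\[
\sup_n\PP(|\ZZ_n(g)|>K\|g\|_{(s)})\le1/2
\]
for all $g$ in the space. For smooth $g$, (\ref{linear}) then shows that $\sd(\Psi g-g)\le K\|g\|_{(s)}$. Taking the covariance of $\Psi g-g$ with $1\{x_j\le v_j\}$ gives
\begin{equation}\label{field}
\Big|\int(\Sigma\nabla g)_j\,\d C\Big|\le K\|g\|_{(s)},\qquad j=1,\ldots,d,
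\end{equation}
for all smooth $g$ supported in $Q$.

Now let $g$ be any smooth function, and let $\zeta$ be smooth and supported in the interior of $Q$. The product rule and (\ref{field}), applied to $\zeta g$, yield
\[
\Big|\int\zeta\,(\Sigma\nabla g)_j\,\d C\Big|\le K\|\zeta\|_{(1)}\|g\|_{(s)}.
\]
By mollification this extends to Lipschitz $\zeta$. Take $\zeta=\chi(\Sigma^{-1})_{kj}$ and sum over $j$. With $\mu=\chi C$, we obtain
\begin{equation}\label{dual}
\Big|\int\partial_kg\,\d\mu\Big|\le K\|g\|_{(s)},\qquad k=1,\ldots,d.
\end{equation}

Let $\varphi_j=2^{jd}\varphi(2^j\cdot)$, $j\ge1$, be real, even Littlewood--Paley kernels, and test (\ref{dual}) with
\[
g=\sum_{j=1}^J2^{-js}\,\varphi_j*\sgn(\varphi_j*\partial_k\mu).
\]
The $j$th term is bounded by $K2^{-js}$ and its gradient by $K2^{j(1-s)}$, so $\|g\|_{(s)}\le K$ uniformly in $J$. Hence $\sum_j2^{-js}\|\varphi_j*\partial_k\mu\|_{L_1}<\infty$. Since $\mu$ is finite, this shows that $\mu$ and all its first derivatives belong to $B^{-s}_{1,1}$. That is equivalent to $\mu\in B^{1-s}_{1,1}$ (Triebel, 1983, Theorem~2.3.8).\qed

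\subsection{Proof of Theorem \ref{minimax}}

The upper bound follows from (\ref{maximal}), because $t\int_0^1\delta^{s-1}(\delta+t)^{r-1}\,\d\delta=O(\varrho_n)$.

For the lower bound, let $n$ be large, let $J$ be the largest integer with $2\pi2^Jt\le1/20$, and put
\[
f(x)=\sum_{j\ge2}2^{-js}\cos(2\pi2^jx),\qquad w(x)=\kappa\sum_{j=2}^J2^{-jr}\sin(2\pi2^jx),\qquad h(x)=\sin^2(\pi x).
\]
The function $g(\u)=f(u_1)\cos(2\pi u_2)$ is $s$-H\"older. We fix $\kappa=\kappa(r)>0$ such that $\|w\|_{(r)}\le1$ for all $J$. The map $\phi(x)=x+th(x)$ is an increasing diffeomorphism of $[0,1]$. The functions
\[
c_0(\u)=1+w(u_1)\cos(2\pi u_2),\qquad c_1(\u)=1+w(\phi(u_1))\cos(2\pi u_2)
\]
are densities of copulas $C_0$ and $C_1$, and both satisfy $\tau(\delta)\le(4d+9)\delta^r$. Let $P_0=C_0$, and let $P_1$ be the image of $C_1$ under $\u\mapsto(\phi(u_1),u_2,\ldots,u_d)$. Then $P_1$ has copula $C_1$, and
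\[
\frac{\d P_1}{\d P_0}(\x)=\frac1{\phi'(\phi^{-1}(x_1))}=1+O(t).
\]
The $\chi^2$-divergence between $P_1^n$ and $P_0^n$ is therefore bounded. By the two-point method (Tsybakov, 2009, Theorem~2.2), the minimax risk is at least a constant times $|C_1g-C_0g|$.

By Taylor's formula,
\[
2(C_1g-C_0g)=\sum_{p\ge1}\frac{t^p}{p!}\int_0^1fh^pw^{(p)}\,\d x .
\]
Put $S=\kappa t\sum_{j=2}^J2^{j(1-r-s)}$, which is of exact order $\varrho_n$. Since $h(x)=(1-\cos2\pi x)/2$ and $f$ has no odd frequencies, the term $p=1$ equals $\pi S/2$. The Fourier coefficients of $h^p$ vanish outside $[-p,p]$, and their absolute values sum to one. Also $|\hat f(k)|\le(1\vee|k|)^{-s}$, and $1\vee|2^j+k|\ge2^j/(2p)$ for $|k|\le p$. Hence
\[
\Big|\int_0^1fh^pe^{2\pi i2^jx}\,\d x\Big|\le2p\,2^{-js},
\]
and the $p$th term is at most $4\pi S\,20^{1-p}/(p-1)!$ in absolute value. The terms with $p\ge2$ add up to at most $4\pi S(e^{1/20}-1)\le\pi S/4$. We conclude that $C_1g-C_0g\ge\pi S/8$.\qed

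\appendix

\section{Proof of Proposition \ref{step}}

We keep the notation of Section 2.1 and put $N=2^l$ and $\delta=N/n$. Let $\nu_x$ be the law of $Y$ given $X=x$, with $\nu_x=0$ for $x\notin[0,1]$. Then
\begin{equation}\label{nu}
\int\|\nu_{x+h}-\nu_x\|\,\d x\le\tau(|h|).
\end{equation}
For an interval $J\subset[0,1]$, let $\lambda_J$ be the uniform law on $J$, and let $J^-$ and $J^+$ be the left and right halves. Let $P_J$ be the law of $(X,Y)$ given $X\in J$. Its marginals are $\lambda_J$ and $\nu_J=\int\nu_x\,\lambda_J(\d x)$. The bias $b_J(y)=p_y(J^+|J)-p_y(J^-|J)$ satisfies
\begin{equation}\label{bias}
b_J\,\nu_J=(\nu_{J^+}-\nu_{J^-})/2 .
\end{equation}
A vector of $N$ signs is {\em balanced} if it sums to zero. The {\em median split} of $N$ distinct numbers assigns $-1$ to the smaller half and $+1$ to the larger half. To turn a fair sign $\sigma$ into a sign with mean $b$, we use a uniform variable $W$ on $[0,1]$ and the map
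\[
\psi(b,\sigma,W)=\begin{cases}\sgn b&\text{if }W<|b|,\\ \sigma&\text{otherwise.}\end{cases}
\]
For fixed $\sigma$, we have $\PP\{\psi(b,\sigma,W)\ne\psi(b',\sigma,W)\}\le|b-b'|$.

Let $X_{(1)}<\cdots<X_{(n)}$ be the order statistics, with $X_{(0)}=0$ and $X_{(n+1)}=1$. Put $\Delta=1/n+\max_{r\in[n]}|X_{(r)}-r/n|$. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\EE\Delta\le Kt$. With a block $I=(a/n,b/n]$ we associate the interval $J=(X_{(a)},X_{(b+1)})$. Corresponding endpoints of $I$ and $J$ differ by at most $\Delta$.

A block of level $l$ is an {\em end block} if it contains $1$ or $n$, and an {\em inner block} otherwise. The possible inner blocks are $I_a=(a/n,(a+N)/n]$, $1\le a\le n-N-1$, with associated intervals $J_a$. Each of them occurs with probability $1/N$, independently of the data, and then $I_a^-$ and $I_a^+$ are blocks of level $l-1$. All sums over $a$ have this range, and bounds on such sums are trivial if the range is empty. Summing over the two observations at the ends of $J_a$ shows that, for measurable $\Phi\ge0$,
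\begin{align}
\sum_a\EE\,\Phi(X_{(a)},|J_a|)&=n(n-1)\binom{n-2}N\int_0^1\!\!\int_0^{1-v}\Phi(x,v)\,v^N(1-v)^{n-N-2}\,\d x\,\d v\nonumber\\
&=n\,\EE\int_0^{1-\beta}\Phi(x,\beta)\,\d x,\label{translation}
\end{align}
where $\beta\sim\mathrm{Beta}(N+1,n-N-1)$. We have $\EE\beta\le2\delta$ and $\EE|\beta-\delta|\le2t$.

\subsection{Technical results}

The first lemma controls the displacement of $J_a$ from $I_a$.

\begin{lemma}\label{shift}
Let $(\mu_x)_{x\in\RR}$ be a kernel of measures of mass at most one. Suppose that $\int\|\mu_{x+h}-\mu_x\|\,\d x\le\sigma(|h|)$ for a nondecreasing function $\sigma$, and put $\mu_J=\int\mu_x\,\lambda_J(\d x)$. Then, for either sign,
\[
\sum_a\EE\|\mu_{J_a^\pm}-\mu_{I_a^\pm}\|\le K\sqrt n\,\frac{\sigma(\delta+t)}{\delta+t}.
\]
\end{lemma}
\begin{proof}
We treat the right halves. Let $k_a$ be the density of $\lambda_{J_a^+}-\lambda_{I_a^+}$, and let $\bar k_a(x)=\int_{-\infty}^xk_a$. Put $h=\delta+t$ and $\bar\mu_x=\mu_{(x,x+h)}$. Write $\mu_x=(\mu_x-\bar\mu_x)+\bar\mu_x$, and integrate the second term by parts against a bounded test function. This gives
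\[
\Big\|\int k_a(x)\mu_x\,\d x\Big\|\le\int|k_a(x)|\,\|\mu_x-\bar\mu_x\|\,\d x+\frac1h\int|\bar k_a(x)|\,\|\mu_{x+h}-\mu_x\|\,\d x .
\]
Both norms on the right have integral at most $\sigma(h)$. Since $1\wedge(t/\delta)\le2t/h$, it suffices to show that, for every $x$,
\begin{equation}\label{kernels}
\frac1n\sum_a\EE|k_a(x)|\le K\Big(1\wedge\frac t\delta\Big),\qquad\frac1n\sum_a\EE|\bar k_a(x)|\le Kt.
\end{equation}
The measure $n^{-1}\sum_a\lambda_{I_a^+}$ has density at most one. By (\ref{translation}), so has $n^{-1}\sum_a\EE\lambda_{J_a^+}$. The first average in (\ref{kernels}) is thus at most $2$. Next,
\[
|k_a|\le\frac2\delta\,1_{I_a^+\triangle J_a^+}+\frac{1_{J_a^+}}{|J_a^+|}\cdot\frac{\big||J_a|-\delta\big|}\delta .
\]
A point $x$ lies in $I_a^+\triangle J_a^+$ only if it is within $\Delta$ of an endpoint of $I_a^+$, which happens for at most $6n\Delta$ values of $a$. Together with (\ref{translation}), this bounds the first average by $(12\,\EE\Delta+\EE|\beta-\delta|)/\delta\le Kt/\delta$.

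Finally, the increasing affine map from $I_a^+$ onto $J_a^+$ moves points by at most $\Delta$. Hence $|\bar k_a(x)|\le\lambda_{I_a^+}([x-\Delta,x+\Delta])$, and the second average is at most $2\,\EE\Delta$.
\end{proof}

The second lemma shows that, once the biases are accounted for, a median split is close to a uniformly distributed balanced vector. For $J=(x,x+v)$ and $0<z<1$, put $\rho_J(z)=\|\nu_{x+zv}-\nu_J\|$ and $\bar\rho_J=\int_0^1\rho_J(z)\,\d z$.

\begin{lemma}\label{median}
Fix $J$, and let $Y_i\sim\nu_J$, $V_i\sim\lambda_J$ and $W_i\sim\lambda_{[0,1]}$, $i\in[N]$, be independent. There are $X_i$ such that the $(X_i,Y_i)$ are i.i.d.\ from $P_J$ and the following holds. Let $A$ and $A'$ be the median splits of $(X_i)$ and $(V_i)$, and put $e(J)=\EE\,\#\{i:A_i\ne\psi(b_J(Y_i),A_i',W_i)\}$. Then $e(J)\le\sqrt N$ and
\[
e(J)\le N\bar\rho_J\wedge\sqrt{N\bar\rho_J}+4\int_0^1\gamma_N(z)\{\rho_J(z)+2\bar\rho_J\}\,\d z,
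\]
where $\gamma_N\ge0$ depends only on $N$ and $\int_0^1\gamma_N\le\sqrt N/2$.
\end{lemma}
\begin{proof}
Write $b_i=b_J(Y_i)$. By (\ref{bias}), $\EE|b_i|\le\bar\rho_J$. Define the sign $B_i'$ by $V_i\in J^{B_i'}$, and let $B_i=\psi(b_i,B_i',W_i)$. Independently for each $i$, and given $(Y_i,B_i',W_i)$, draw $X_i$ from $p_{Y_i}(\cdot|J^{B_i})$, maximally coupled with $V_i$. Since $\EE[B_i|Y_i]=b_i$, the pair $(X_i,Y_i)$ has law $P_J$.

Call $i$ {\em good} if $W_i\ge|b_i|$ and $X_i=V_i$, and let $\Gamma$ be the set of indices that are not good. Let $q(x,y)\le1$ be the density of $P_J\wedge(\lambda_J\otimes\nu_J)$ with respect to $\lambda_J\otimes\nu_J$. Disintegrating in $y$ and in $x$ gives, almost everywhere,
\[
q(\cdot,y)\lambda_J\le p_y(\cdot|J),\qquad\int q(x,y)\,\nu_J(\d y)=\|\nu_x\wedge\nu_J\|\ge1-\|\nu_x-\nu_J\|.
\]
As $p_y(J^\pm|J)\le(1+|b_J(y)|)/2$, the first relation implies
\[
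\PP(i\text{ good},\,X_i\in\d x\,|\,Y_i)\ge\frac{1-|b_i|}{1+|b_i|}\,q(x,Y_i)\,\lambda_J(\d x)\ge\{q(x,Y_i)-2|b_i|\}\,\lambda_J(\d x).
\]
Both $X_i$ and $V_i$ have law $\lambda_J$, and they agree for good $i$. Integrating over $Y_i$, we obtain
\begin{equation}\label{bad}
\PP(i\in\Gamma\,|\,X_i=x)=\PP(i\in\Gamma\,|\,V_i=x)\le\|\nu_x-\nu_J\|+2\bar\rho_J .
\end{equation}

Let $S=\{i:A_i\ne B_i\}$ and $S'=\{i:A_i'\ne B_i'\}$. The $B_i$ are independent fair signs, so $\EE|S|=\frac12\EE|\sum_iB_i|\le\sqrt N/2$, and likewise for $S'$. An index counted in $e(J)$ must lie in $S\cup S'$. This proves $e(J)\le\sqrt N$, and shows that at most $|\Gamma\cap S|+|\Gamma\cap S'|$ indices of $\Gamma$ are counted.

A good index is counted exactly when $A_i\ne A_i'$. On good indices, $A_i$ and $A_i'$ compare the same number with two thresholds, so the nonzero differences $A_i-A_i'$ all have the same sign. Both vectors are balanced, and $B_i=B_i'$ off $\Gamma$. The number of good indices counted is therefore
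\[
\frac12\Big|\sum_{i\in\Gamma}(A_i-A_i')\Big|\le\frac12\Big|\sum_{i=1}^N(B_i-B_i')\Big|+|\Gamma\cap S|+|\Gamma\cap S'| .
\]
The variables $(B_i-B_i')/2$ are independent and centered, take values in $\{-1,0,1\}$, and are nonzero with probability at most $\bar\rho_J$. So the first term on the right has mean at most $N\bar\rho_J\wedge\sqrt{N\bar\rho_J}$.

Let $\gamma_N(z)$ be $N$ times the probability that $1\in S$, given that $X_1$ has relative position $z$ in $J$. It depends only on $N$, and its integral is $\EE|S|$. Given $X_1$, the events $\{1\in S\}$ and $\{1\in\Gamma\}$ are independent. By (\ref{bad}), $\EE|\Gamma\cap S|\le\int_0^1\gamma_N(\rho_J+2\bar\rho_J)$. Conditioning on $V_1$ gives the same bound for $S'$.
\end{proof}

\subsection{Construction of the coupling}

{\em The vector $\wt H$.} For a block $I$ of level $l$, let $\Lambda=\{i:R_i\in I\}$. Given the data and $\xi$, we generate the parts $(\wt H_i)_{i\in\Lambda}$ independently for different blocks. In an end block, the $\wt H_i$ are independent with laws $\pi_i(\cdot|I)$. In an inner block, we draw a balanced vector $(A_i')_{i\in\Lambda}$ uniformly, and then independent $\wt H_i\sim q_i^{A_i'}$. Here
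\[
q_i^\pm=(1-|b|)\,\pi_i(\cdot|I^\pm)+|b|\,\pi_i(\cdot|I^{\sgn b}),\qquad b=b_I(Y_i).
\]
Equivalently, $\wt H_i$ is drawn from $\pi_i$ on the half of $I$ selected by $\psi(b_I(Y_i),A_i',W_i)$. Note that $(q_i^++q_i^-)/2=\pi_i(\cdot|I)$, and that the conditional law of $\wt H$ is $\A_l$-measurable. We couple $\wt H$ separately with $H^l$ and with $H^{l-1}$, and join the two couplings along $\wt H$.

\medskip\noindent{\em Proof of (b).} In an inner block, let $B'$ consist of $N$ independent fair signs. Obtain $A'$ from $B'$ by flipping $\frac12|\sum_iB_i'|$ of the majority signs, chosen at random. The joint law is invariant under permutations and under a global change of sign. So $A'$ is uniform among balanced vectors, and
\[
\PP(A_i'\ne B_i'\,|\,A')=\alpha:=\frac1{2N}\EE\Big|\sum_iB_i'\Big|\le\frac1{2\sqrt N}.
\]
Mark each flipped index, and mark each other index independently with probability $\alpha/(1-\alpha)$. Draw $\wt H$ from $A'$ as above. Put $H_i^l=\wt H_i$ if $i$ is unmarked, and draw $H_i^l$ afresh from $q_i^{B_i'}$ if $i$ is marked.

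Given $B'$, the $H_i^l$ are independent with laws $q_i^{B_i'}$. They are therefore independent with laws $\pi_i(\cdot|I)$, as required. Given $A'$ and $\wt H$, for each sign $\sigma$, the index $i$ is marked with $B_i'=\sigma$ with probability $\alpha$. This proves (b) in inner blocks, with $\theta_l=1-2\alpha\ge1-2^{-l/2}$. In an end block, we keep each $\wt H_i$ with probability $\theta_l$ and otherwise redraw it from $\pi_i(\cdot|I)$.

\medskip\noindent{\em Proof of (a).} We pass from $H^{l-1}$ to $\wt H$ by replacing one block at a time, and join the resulting couplings given $\A_l$. To replace the block $I$, condition on $\A$, on $\Lambda$ and on $(X_i)_{i\notin\Lambda}$. This determines $J$ and refines $\A_l$. The $X_i$, $i\in\Lambda$, are then independent with laws $p_{Y_i}(\cdot|J)$. The coordinates outside $\Lambda$, whether already replaced or not, are conditionally independent of those in $\Lambda$, and we leave them unchanged. When computing expectations, we use that the $Y_i$, $i\in\Lambda$, are i.i.d.\ from $\nu_J$ given $\xi$, $\Lambda$ and $J$. It suffices to couple the blocks of level $l-1$ to which the indices are sent, because within such blocks both vectors draw independently from $\pi_i$.

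Let $I$ be an end block. Couple each $X_i$ maximally with a variable $\wt X_i\sim p_{Y_i}(\cdot|I)$. Given $J$, they differ with probability
\[
\frac12\int\|p_y(\cdot|J)-p_y(\cdot|I)\|\,\nu_J(\d y)\le\|P_J-P_I\|=\|\lambda_J-\lambda_I\|\le\frac{2|I\triangle J|}{|I|}.
\]
The block has $n|I|$ indices, and $|I\triangle J|\le2\Delta$. Furthermore, $|\lceil nX_i\rceil-R_i|\le n\Delta$, so these two integers lie in different blocks of level $l-1$ within $I$ for at most $3n\Delta$ indices. The end blocks, of which there are at most two, thus contribute at most $Kn\,\EE\Delta\le K\sqrt n$ expected mismatches. This is within the bound in (a), because $\tau(h)/h\ge2/5$ for $h\le5$.

Let $I$ be an inner block. The vector $H^{l-1}$ selects halves according to the median split $A$ of $(X_i)_{i\in\Lambda}$. We use the coupling of Lemma~\ref{median}, in which $A'$ is uniform among balanced vectors and independent of the $Y_i$ and $W_i$. For $\wt H$ we select the halves $\psi(b_I(Y_i),A_i',W_i)$. Given $J$, the expected number of mismatches is at most $e(J)+N\int|b_J-b_I|\,\d\nu_J$. By (\ref{bias}),
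\begin{equation}\label{biasdiff}
\int|b_J-b_I|\,\d\nu_J\le\|b_J\nu_J-b_I\nu_I\|+\|\nu_I-\nu_J\|\le\sum_\pm\|\nu_{J^\pm}-\nu_{I^\pm}\|.
\end{equation}
After averaging over $\xi$, the inner blocks contribute at most
\begin{equation}\label{total}
\frac1N\sum_a\EE\,e(J_a)+\sum_a\sum_\pm\EE\|\nu_{J_a^\pm}-\nu_{I_a^\pm}\|.
\end{equation}
By (\ref{nu}) and Lemma~\ref{shift}, the second term obeys the bound in (a). For the first, (\ref{translation}), (\ref{nu}) and (\ref{sub}) give, for every $z$,
\[
\frac1n\sum_a\EE\rho_{J_a}(z)\le\EE\tau(\beta)\le3\tau(\delta).
\]
The same bound holds for $\bar\rho_{J_a}$. By Lemma~\ref{median}, Jensen's inequality and $\delta\le\tau(\delta)\le2$, the first term of (\ref{total}) is at most
\[
Kn\Big\{\tau(\delta)\wedge\sqrt{\tau(\delta)/N}\Big\}\le Kn\,\tau(\delta)\Big(1\wedge\frac t\delta\Big)\le K\sqrt n\,\frac{\tau(\delta+t)}{\delta+t}.
\]

\medskip\noindent{\em Proof of (c).} We use the same coupling. For $\delta>\eps$ the claim follows from (a), so let $\delta\le\eps$. The end blocks contribute at most $K\sqrt n$. Since $e(J)\le\sqrt N$, the first term of (\ref{total}) is at most $n/\sqrt N=\sqrt n\,\delta^{-1/2}$.

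When only active indices are counted, the measures in (\ref{biasdiff}) and in the second term of (\ref{total}) may be restricted to the set $G_a$ of those $y$ for which $I_a\times\{y\}$ is within $\eps$ of $Q$. The event $\Delta>\eps$ contributes at most $4n\,\PP(\Delta>\eps)\le K\sqrt n/\eps$ to this term. If $\Delta\le\eps$, then $\chi=1$ on $(I_a\cup J_a)\times G_a$. The restricted norms are then at most $\|\mu_{J_a^\pm}-\mu_{I_a^\pm}\|$, where $\mu_x=\chi(x,\cdot)\nu_x$. By Lemma~\ref{shift} with $\sigma=\tau_{\chi C}$, and by (\ref{sub}), their expected sum is at most $K\sqrt n\,\tau_{\chi C}(\delta)/\delta$.\qed

\end{document}
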